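\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ini}{in}

\title[A stable Gaeta theorem]{G-biliaison of arithmetically
Cohen-Macaulay schemes: a stable Gaeta theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

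\begin{document}

\maketitle

{\bf Abstract:} Let $V\subseteq\PP^n$ be a generically Gorenstein,
arithmetically Cohen-Macaulay scheme whose coordinate ring has
regularity $r$. We show that $V$, regarded as a subscheme of
$\PP^{n+2r+3}$, is obtained from a linear variety by ascending
elementary G-biliaisons, each of height zero or one. The steps of
height zero cannot be avoided in any ambient space, even for smooth
arithmetically Gorenstein varieties.

\section*{Introduction}

In its modern form, the theorem of Gaeta \cite{Ga} says that every
arithmetically Cohen-Macaulay (ACM) scheme of codimension two is
obtained from a linear variety by ascending elementary biliaisons. As
in \cite{HSS}, {\em ascending} means of height $\geq 0$. In higher
codimension the corresponding statement for G-biliaisons has been
proved one family at a time. Hartshorne \cite{H07} proved it for
standard determinantal schemes, building on \cite{KMMNP}. Gorla
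\cite{Go} proved it for minors of arbitrary size, and De Negri and
Gorla \cite{DG} for ladder pfaffian varieties. Klein and Rajchgot
\cite{KR} related arguments of this kind to geometric vertex
decomposition. There are also negative results. Hartshorne gave the
general smooth curve of degree 20 and genus 26 in $\PP^4$ as a
counterexample (see \cite{H02} and \cite[Example~4.3]{H07}).
Hartshorne, Sabadini and Schlesinger showed that a general set of at
least 56 points of $\PP^3$ admits no strictly descending biliaison
\cite[Theorem~7.4]{HSS}.

The general results known to us concern a weaker question, namely
whether every ACM scheme is glicci, that is, G-linked in finitely many
steps to a complete intersection. Migliore and Nagel proved this up to
flat deformation \cite{MN02}. Later they proved it for generically
Gorenstein subschemes of $\PP^n$, with links that take place in
$\PP^{n+1}$ \cite{MN13}. A recent preprint of Somasundaram \cite{So}
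treats ACM schemes of dimension at most one, and monomial ideals.
These results do not assert that the steps can all be taken in the
ascending direction.

Our main result is that Gaeta's theorem holds in every codimension
after a linear embedding in a larger space. {\em Every generically
Gorenstein ACM scheme $V\subseteq\PP^n$ is obtained from a linear
variety by ascending elementary G-biliaisons in $\PP^{n+2r+3}$, where
$r$ is the regularity of its coordinate ring.} This applies to all
reduced ACM schemes, in any characteristic. The new ingredient is that
a Gr\"obner degeneration of an Artinian algebra becomes a single
G-biliaison of height zero once enough linear equations are available.
Thus the deformations of \cite{MN02} can be replaced by biliaisons.
For curves in $\PP^3$, deformations were removed from the
Lazarsfeld-Rao theorem by Strano \cite{St}, by a different method. We
do not settle whether every ACM scheme is glicci in its own ambient
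space.

In the first section we construct the G-biliaisons of height zero. The
key statement is Proposition~\ref{degen}. In Section 2 we prove the
main result, Theorem~\ref{main}. We also show, in characteristic zero,
that the Hilbert function is the only invariant of generically
Gorenstein ACM schemes under G-biliaisons of height zero in a large
ambient space (Theorem~\ref{classes}). Section 3 shows that the steps
of height zero are needed: the product of a smooth cubic threefold and
a line is arithmetically Gorenstein, and it admits no strictly
descending biliaison in any ambient space (Theorem~\ref{cubic}).

\section{Gr\"obner degenerations and G-biliaisons of height zero}

We work over an algebraically closed field $K$. An {\em algebra} is a
finitely generated standard graded $K$-algebra. Unless stated
otherwise, ideals are homogeneous and maps have degree zero. For a
nonempty subscheme $V\subseteq\PP^N=\Proj R$ we write $I_V$ for its
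saturated ideal and $A_V=R/I_V$ for its coordinate ring. A ring is
{\em generically Gorenstein} if its localizations at the minimal
primes are Gorenstein. If $V$ is ACM of dimension $d$, then the Hilbert
series of $A_V$ is $h_V(z)/(1-z)^{d+1}$, where $h_V$ is the Hilbert
series of any Artinian reduction of $A_V$ by linear forms. The degree
of $h_V$ is the regularity of $A_V$.

\begin{defn}[\cite{H07}, \cite{HSS}]\label{bil}
Let $V,V'\subseteq\PP^N$ be equidimensional schemes of dimension $d$
without embedded components. Then $V$ is obtained from $V'$ by an {\em
elementary biliaison of height $h$} if there is an ACM scheme $W$ of
dimension $d+1$ containing both, such that
$\I_{V|W}\cong\I_{V'|W}(-h)$. Since $W$ is ACM, this is equivalent to
$$I_V/I_W\cong (I_{V'}/I_W)(-h).$$
If $W$ is generically Gorenstein we speak of an {\em elementary
G-biliaison}. It is {\em ascending} if $h\geq 0$.
\end{defn}

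Since we will change the ambient space, it is convenient to have a
version of this notion which does not refer to an embedding.

\begin{defn}\label{alg}
Let $A,A'$ be Cohen-Macaulay algebras of dimension $e\geq 0$. We say
that {\em $A\sim_h A'$ in $E$ variables} if there are a generically
Gorenstein, Cohen-Macaulay algebra $S$ of dimension $e+1$ with
$\dim_K S_1\leq E$, and ideals $\fa,\fa'\subseteq S$, such that
$$S/\fa\cong A,\qquad S/\fa'\cong A',\qquad \fa\cong\fa'(-h).$$
\end{defn}

\begin{rmks}\label{conv}
\begin{enumerate}
\item The relation $\sim_0$ is symmetric, and it preserves the Hilbert
function.
\item If $A\sim_h A'$ in $E$ variables, then $A[z]\sim_h A'[z]$ in
$E+1$ variables. It suffices to extend the ideals to $S[z]$.
\item Let $V\subseteq\PP^N$ be ACM, and let $A_V\sim_h A'$ in $N+1$
variables. Since $\dim_K R_1\geq\dim_K S_1$, the surjection
$R_1\to (A_V)_1$ lifts to a surjection $R_1\to S_1$. This embeds
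$W=\Proj S$ in $\PP^N$ as an ACM scheme containing $V$. Hence $V$ is
obtained by an elementary G-biliaison of height $h$ from a scheme
$V'\subseteq\PP^N$ with $A_{V'}\cong A'$.
\end{enumerate}
\end{rmks}

We first reduce to Artinian algebras. The use of the cone over $V$ as
a support for links goes back to \cite{MN13}.

\begin{lemma}\label{cone}
Let $A$ be a generically Gorenstein, Cohen-Macaulay algebra of
dimension $e\geq 1$, and let $E=\dim_K A_1+1$.
\begin{enumerate}
\item If $\ell\in A_1$ is a nonzerodivisor, then
$A\sim_0 (A/\ell A)[z]$ in $E$ variables.
\item If $B$ is a general Artinian reduction of $A$, then $A$ is
joined to $B[z_1,\ldots,z_e]$ by $e$ steps $\sim_0$, each in $E$
variables.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) take $S=A[z]$, $\fa=(z)$ and $\fa'=(\ell)$.

For (2) let $\ell_1,\ldots,\ell_e$ be general linear forms, and set
$A^{(i)}=A/(\ell_1,\ldots,\ell_i)$. The non-Gorenstein locus of $A$ is
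a closed cone of dimension at most $e-1$. For $i\leq e-1$, its
intersection with $\Spec A^{(i)}$ has dimension at most $e-1-i$. Hence
$A$ is Gorenstein at each minimal prime of $(\ell_1,\ldots,\ell_i)$,
and $A^{(i)}$ is generically Gorenstein. By (1) and
Remark~\ref{conv} (2),
$$A^{(i)}[z_1,\ldots,z_i]\sim_0 A^{(i+1)}[z_1,\ldots,z_{i+1}]$$
in $E$ variables, for $i=0,\ldots,e-1$.
\end{proof}

If $B$ is Artinian, then $B[u]$ is generically Gorenstein only when
$B$ is Gorenstein. The next lemma provides a substitute for $B[u]$,
at the cost of one more variable.

\begin{lemma}\label{subst}
Let $B$ be an Artinian algebra. There is a graded quotient $C$ of
$B[u,v]$ with the following properties:
\begin{enumerate}
\item $B$ embeds in $C$, and $C=B\oplus\fn$, where $\fn=(u,v)C$,
\item $u$ is a nonzerodivisor on $C$,
\item $C[u^{-1}]$ is a Gorenstein ring of dimension one.
\end{enumerate}
\end{lemma}

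\begin{proof}
Let $\omega_1,\ldots,\omega_k$ be a homogeneous basis of the dual
vector space of $B$, and let $\fq_i=\{b\in B\;|\;\omega_i(bB)=0\}$.
The pairing $(b,b')\mapsto\omega_i(bb')$ is perfect on $B/\fq_i$, so
this ring is Gorenstein. Moreover $\fq_1\cap\ldots\cap\fq_k=0$. Choose
distinct $p_1,\ldots,p_k\in K$, and let $C$ be the image of the map of
$B[u]$-algebras
$$B[u,v]\longrightarrow\prod_{i=1}^k (B/\fq_i)[u],\qquad
v\mapsto(p_1u,\ldots,p_ku).$$
The map preserves the total degree in $u,v$ and is injective on $B$.
This gives (1), and (2) is clear. The ideals $(\fq_i,v-p_iu)$ become
pairwise comaximal when $u$ is inverted. Therefore
$C[u^{-1}]=\prod_i(B/\fq_i)[u,u^{-1}]$, which gives (3).
\end{proof}

Let $B=K[x_1,\ldots,x_c]/I$ be Artinian, and assign to $x_i$ a weight
$w_i\in\NN=\{0,1,2,\ldots\}$. Let $F^j\subseteq B$ be the ideal spanned
by the images of the monomials of weight at least $j$. Then $F^0=B$
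and $F^iF^j\subseteq F^{i+j}$. Moreover
$$\bigoplus_{j\geq 0}F^j/F^{j+1}\cong K[x_1,\ldots,x_c]/\ini_w(I),$$
where $\ini_w(I)$ is spanned by the parts of {\em lowest} weight of
the elements of $I$. The following proposition is the heart of the
paper.

\begin{prop}\label{degen}
With the notation above, let $m$ be such that $F^m=0$. Then
$$B\sim_0 K[x_1,\ldots,x_c]/\ini_w(I)$$
in $c+w_1+\ldots+w_c+2m$ variables.
\end{prop}

\begin{proof}
Let $s$ be an indeterminate of degree zero, and consider the Rees
algebra
$$H=\bigoplus_{j\geq 0}F^js^j\subseteq B[s].$$
If a monomial has weight at least $j$, then its product with $s^j$ is
a product of elements $x_is^a$ with $0\leq a\leq w_i$. Hence $H$ is
standard graded, and $\dim_K H_1\leq c+\sum w_i$. It contains the two
ideals
$$\fp=\bigoplus_{j\geq 0}F^{j+1}s^j,\qquad
s\fp=\bigoplus_{j\geq 1}F^js^j,$$
and we have
\begin{equation}\label{quot}
H/s\fp\cong B,\qquad H/\fp\cong K[x_1,\ldots,x_c]/\ini_w(I).
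\end{equation}
The two ideals are isomorphic, but $H$ has dimension zero. We enlarge
$H$ to an algebra of dimension one, keeping both the isomorphism and
the quotients.

Let $C=B\oplus\fn$ be as in Lemma~\ref{subst}. Let
$P=C\times\ldots\times C$ be the product of $m$ copies of $C$, and let
$\fN=\fn\times\ldots\times\fn$, an ideal of $P$. Choose distinct
nonzero $\lambda_1,\ldots,\lambda_m\in K$ and define
$$\iota:B[s]\longrightarrow B\times\ldots\times B\subseteq P,\qquad
f\mapsto(f(\lambda_1),\ldots,f(\lambda_m)).$$
The elements of $H$ have degree less than $m$ in $s$. Therefore
$\iota$ is injective on $H$. Set
$$S=\iota(H)\oplus\fN\subseteq P.$$
This is a graded subring of $P$, with $S_0=K$ and $S/\fN\cong H$.

Let $u_j,v_j\in\fN$ be the copies of $u,v$ in the $j$-th factor. The
$j$-th factor of $\fN$ is spanned by the products
$\iota(b)u_j^\alpha v_j^\beta$ with $b\in B\subseteq H$ and
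$\alpha+\beta>0$. Thus $S$ is generated by $\iota(H_1)$ and the
$u_j,v_j$. In particular it is standard graded, and
$\dim_K S_1\leq c+\sum w_i+2m$.

The element $u=u_1+\ldots+u_m\in S_1$ is a nonzerodivisor on $P$, hence
on $S$. So it lies in no minimal prime of $S$. Since
$uP\subseteq\fN\subseteq S$, we have $S[u^{-1}]=P[u^{-1}]$, and this
ring is Gorenstein of dimension one by Lemma~\ref{subst}. It follows
that $S$ has dimension one, and that it is Cohen-Macaulay and
generically Gorenstein.

Finally, consider the ideals of $S$
$$\fa=\iota(s\fp)\oplus\fN,\qquad \fa'=\iota(\fp)\oplus\fN.$$
The quotients $S/\fa$ and $S/\fa'$ are the two algebras in
(\ref{quot}). The element $\sigma=\iota(s)$ is a unit of degree zero of
$P$, so $\sigma\fN=\fN$. Hence $\sigma\fa'=\fa$, and multiplication by
$\sigma$ is an isomorphism of graded $S$-modules $\fa'\cong\fa$.
\end{proof}

\begin{ex}
Let $I=(x_1x_2,x_1^2-x_2^2)$ and $w=(1,0)$. Then $F^j=x_1^jB$, we may
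take $m=3$, and $\ini_w(I)=(x_1x_2,x_2^2,x_1^3)$. So the biliaison of
Proposition~\ref{degen} can change the number of generators and the
Cohen-Macaulay type.
\end{ex}

Degenerating one variable at a time keeps the number of new variables
small.

\begin{cor}\label{monom}
Let $B=K[x_1,\ldots,x_c]/I$ satisfy $B_{r+1}=0$. Then $B$ is joined to
a quotient of $K[x_1,\ldots,x_c]$ by a monomial ideal by $c$ steps
$\sim_0$, each in $c+2r+3$ variables.
\end{cor}

\begin{proof}
At the $i$-th step give weight $1$ to $x_i$ and weight $0$ to the other
variables. The Hilbert function never changes, so
Proposition~\ref{degen} applies each time with $m=r+1$. The $i$-th step
makes the ideal homogeneous with respect to the degree in $x_i$, and it
preserves homogeneity with respect to the degree in any other variable.
After $c$ steps the ideal is therefore monomial.
\end{proof}

\section{Linkage of arithmetically Cohen-Macaulay schemes}

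In this section we prove the stable form of Gaeta's theorem. We start
with a known fact about monomial ideals. It combines the lifting
construction of Hartshorne \cite{H66} with the basic double links used
in \cite{MN02} and \cite{HU}. We include a proof, since we want to
count the steps.

\begin{lemma}\label{grid}
Let $M\subsetneq K[x_1,\ldots,x_c]$ be a monomial ideal, and assume
that $B=K[x_1,\ldots,x_c]/M$ satisfies $B_{r+1}=0$. Then $B$ is an
Artinian reduction of $A_\Gamma$ for a reduced set of points
$\Gamma\subseteq\PP^c$, which is obtained from a point by at most $r$
elementary G-biliaisons of height one.
\end{lemma}

\begin{proof}
Let $\Delta=\{\alpha\in\NN^c\;|\;x^\alpha\notin M\}$. For each $i$
choose distinct scalars $\tau_{i,0},\tau_{i,1},\ldots$, and let
$$\Gamma=\{(1:\tau_{1,\alpha_1}:\ldots:\tau_{c,\alpha_c})\;|\;
\alpha\in\Delta\}\subseteq\Proj K[z,x_1,\ldots,x_c].$$
If $\beta\notin\Delta$ and $\alpha\in\Delta$, then $\alpha_i<\beta_i$
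for some $i$. So the form
$\prod_i\prod_{j<\beta_i}(x_i-\tau_{i,j}z)$ vanishes on $\Gamma$, and it
reduces to $x^\beta$ modulo $z$. Hence $B$ surjects onto
$A_\Gamma/(z)$. Both have length $|\Delta|$, so they are isomorphic.

We prove the last assertion by induction on $r$, for all choices of the
scalars. If $\Delta=\{0\}$, then $\Gamma$ is a point. Otherwise choose
$i$ with $x_i\notin M$. Write $\Gamma=\Gamma_0\cup\Gamma'$, according
to whether $\alpha_i=0$ or $\alpha_i>0$. The linear form
$\ell=x_i-\tau_{i,0}z$ vanishes on $\Gamma_0$ and at no point of
$\Gamma'$. Let $W$ be the cone over $\Gamma_0$ whose vertex is the
coordinate point of $x_i$. It is a reduced ACM curve containing
$\Gamma$, and $I_{\Gamma_0}/I_W=\ell A_W$. Therefore
$$I_\Gamma/I_W=\ell A_W\cap (I_{\Gamma'}/I_W)=
\ell\cdot(I_{\Gamma'}/I_W)\cong(I_{\Gamma'}/I_W)(-1).$$
The set $\Gamma'$ arises by the same construction from $M:x_i$, with
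the scalars $\tau_{i,j}$ replaced by $\tau_{i,j+1}$. Since $M:x_i$
contains all monomials of degree $r$, the induction hypothesis applies
to $\Gamma'$.
\end{proof}

We can now prove the main theorem. Starting from $V$, we move by
linear equivalence to a cone over an Artinian algebra, then to a
monomial scheme, and then to a cone over a set of points as in
Lemma~\ref{grid}. From there we descend to a linear variety.

\begin{thm}\label{main}
Let $V\subseteq\PP^n$ be a generically Gorenstein ACM scheme, and let
$r$ be the regularity of $A_V$. Embed $\PP^n$ linearly in $\PP^N$, with
$N\geq n+2r+3$. Then $V$ is obtained from a linear variety by a finite
sequence of ascending elementary G-biliaisons in $\PP^N$. One may use
at most $r$ steps of height one, followed by at most $n+2$ steps of
height zero.
\end{thm}

\begin{proof}
Let $d=\dim V$ and $c=n-d$. A general Artinian reduction $B$ of $A_V$
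is a quotient of $K[x_1,\ldots,x_c]$, and $B_{r+1}=0$. By
Lemma~\ref{cone} (2) there is a chain of $d+1$ steps
$$A_V\sim_0\ldots\sim_0 B[z_0,\ldots,z_d],$$
each in $n+2$ variables. By Corollary~\ref{monom} and
Remark~\ref{conv} (2) there is a chain of $c$ steps
$$B[z_0,\ldots,z_d]\sim_0\ldots\sim_0 B'[z_0,\ldots,z_d],$$
where $B'$ is defined by a monomial ideal and $B'_{r+1}=0$. Each of
these steps is in $(c+2r+3)+(d+1)=n+2r+4$ variables.

Let $\Gamma\subseteq\PP^c$ be the set of points associated to $B'$ by
Lemma~\ref{grid}. Since $A_\Gamma$ is reduced, Lemma~\ref{cone} (1)
gives $B'[z_0]\sim_0 A_\Gamma$ in $c+2$ variables. Adjoining
$z_1,\ldots,z_d$ to this step and to those of Lemma~\ref{grid}, we
obtain
$$B'[z_0,\ldots,z_d]\sim_0 A_\Gamma[z_1,\ldots,z_d]
\sim_1\ldots\sim_1 K[z_0,\ldots,z_d].$$
Here there are at most $r$ steps $\sim_1$, and every step is in $n+2$
variables.

Thus all the steps are in $N+1$ variables, and $(d+1)+c+1=n+2$ of them
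have height zero. We realize them one after the other in $\PP^N$,
starting from $V$, by Remark~\ref{conv} (3). The coordinate ring of the
last scheme is a polynomial ring, so that scheme is a linear variety.
\end{proof}

\begin{ex}
A general set of 20 points in $\PP^3$ and a general smooth curve of
degree 20 and genus 26 in $\PP^4$ both have $h$-vector $(1,3,6,10)$.
So the points are obtained from a single point by ascending
G-biliaisons in $\PP^{12}$, and the curve is obtained from a line by
ascending G-biliaisons in $\PP^{13}$.
\end{ex}

\begin{rmks}
\begin{enumerate}
\item The assumption that $V$ is generically Gorenstein is used only to
ensure that the supports of the first $d+1$ steps are generically
Gorenstein. Hence the theorem holds for every ACM scheme if
G-biliaisons are replaced by biliaisons. It holds as stated whenever
$A_V\cong B[z_0,\ldots,z_d]$, for an arbitrary Artinian algebra $B$.
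\item An elementary G-biliaison is a composition of two G-links
\cite[Theorem~3.5]{H07}. So $V$ is G-linked to a linear variety of
$\PP^N$ in at most $2(n+r+2)$ steps. If one only asks that $V$ be
glicci, then $N=n+1$ suffices by \cite{MN13}.
\end{enumerate}
\end{rmks}

In codimension two, the ACM schemes with a given Hilbert function form
a single irreducible family. This fails in higher codimension.
Nevertheless, we now show that the generically Gorenstein ones form a
single class for G-biliaisons of height zero, once the ambient space is
large. We first deal with the choice of the embedding.

\begin{lemma}\label{embed}
Let $V,V'\subseteq\PP^N$ be generically Gorenstein ACM schemes whose
coordinate rings are isomorphic to the same algebra $A$. If
$N+1\geq 3\dim_K A_1$, then $V$ and $V'$ are joined by elementary
G-biliaisons of height zero.
\end{lemma}

\begin{proof}
The two embeddings are given by tuples $(a_0,\ldots,a_N)$ and
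$(a'_0,\ldots,a'_N)$, each of which spans $A_1$. Suppose first that
they differ only in the $i$-th entry, and that the remaining entries
span $A_1$. Putting a new variable $y$ in the $i$-th entry, we obtain
an embedding of $W=\Proj A[y]$ in $\PP^N$. The ideals of $V$ and $V'$
in $A[y]$ are $(y-a_i)$ and $(y-a'_i)$, and they are isomorphic.

In general, choose a set of positions at which the first tuple is a
basis of $A_1$, and another such set for the second tuple. There are at
least $\dim_K A_1$ positions outside both sets. By moves of the above
kind we can put one and the same basis in those positions in both
tuples, and then make all the other entries zero.
\end{proof}

We also use a theorem of Peeva and Stillman \cite{PS}. Let two strongly
stable ideals of a polynomial ring over a field of characteristic zero
have the same Hilbert function. Then they are joined by a finite
sequence of homogeneous ideals such that, of any two consecutive ones,
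one is an initial ideal of the other.

\begin{thm}\label{classes}
Assume that $K$ has characteristic zero, and let $V,V'\subseteq\PP^n$
be generically Gorenstein ACM schemes. Then $V$ and $V'$ are joined by
elementary G-biliaisons of height zero in $\PP^N$ for $N\gg 0$ if and
only if they have the same Hilbert function.
\end{thm}

\begin{proof}
The condition is necessary by Definition~\ref{bil}. Assume that it
holds. General Artinian reductions of $A_V$ and $A_{V'}$ are defined by
ideals $I,I'\subseteq K[x_1,\ldots,x_c]$ with the same Hilbert
function. In general coordinates their initial ideals are strongly
stable. By the theorem just quoted, $I$ and $I'$ are joined by finitely
many passages to or from an initial ideal.

An initial ideal of a given ideal is spanned by the parts of highest
weight for some integer weights $w'_i$. The ideals are homogeneous, so
these are the parts of lowest weight for $w_i=\max_j w'_j-w'_i\geq 0$.
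Thus Proposition~\ref{degen} applies to each passage. Together with
Lemma~\ref{cone} (2) and Remark~\ref{conv} (2), this joins $A_V$ to
$A_{V'}$ by finitely many steps $\sim_0$. For $N\gg 0$,
Remark~\ref{conv} (3) then joins $V$ to a subscheme of $\PP^N$ whose
coordinate ring is isomorphic to $A_{V'}$. We conclude by
Lemma~\ref{embed}.
\end{proof}

\begin{cor}
Under the assumptions of Theorem~\ref{classes}, whether $V$ is obtained
from $V'$ by ascending elementary G-biliaisons in some $\PP^N$ depends
only on the Hilbert functions of $V$ and $V'$.
\end{cor}

\section{A Gorenstein variety with no strictly descending biliaison}

One may hope to dispense with the steps of height zero for smooth
arithmetically Gorenstein varieties. In this section we show that this
is not possible. The characteristic of $K$ is again arbitrary.

Let $Y\subseteq\PP^4$ be a smooth cubic threefold, with equation
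$F(v_0,\ldots,v_4)=0$. Let $\Sigma=\PP^4\times\PP^1\subseteq\PP^9$ be
the Segre variety, parametrized by $x_i=sv_i$ and $y_i=tv_i$ for
$i=0,\ldots,4$. Its ideal is generated by the minors
$q_{ij}=x_iy_j-x_jy_i$. Let
$$X=Y\times\PP^1\subseteq\Sigma.$$
Then $X$ is a smooth fourfold of codimension 5, and it lies on the same
quadrics as $\Sigma$. It is projectively normal, and ACM by the
K\"unneth formula. Since $\omega_X=\OO_X(-2)$, it is arithmetically
Gorenstein, with $h_X=1+5z+5z^2+z^3$.

\begin{lemma}\label{deriv}
Every homomorphism $I_X\to A_X$ of degree $-1$ has the form
$f\mapsto\partial f$, where $\partial$ is a $K$-linear combination of
the partial derivatives.
\end{lemma}

\begin{proof}
Such a homomorphism is determined by the section that it induces of the
twisted normal bundle $\mathcal N_X(-1)$. We have
$$\mathcal T_X(-1)=
\big(\mathcal T_Y(-1)\boxtimes\OO_{\PP^1}(-1)\big)\oplus
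\big(\OO_Y(-1)\boxtimes\OO_{\PP^1}(1)\big).$$
All the cohomology of $\OO_{\PP^1}(-1)$ and of $\OO_Y(-1)$ vanishes,
so $H^1(\mathcal T_X(-1))=0$. Also $H^1(\OO_X(-1))=0$. By the Euler
sequence and the normal sequence, the map
$H^0(\OO_X)^{10}\to H^0(\mathcal N_X(-1))$ given by the partial
derivatives is surjective.
\end{proof}

\begin{thm}\label{cubic}
Embed $\PP^9$ linearly in $\PP^N$, for any $N\geq 9$. Then $X$ is not
obtained from any subscheme of $\PP^N$ by an elementary biliaison of
positive height.
\end{thm}

\begin{proof}
Assume that $X$ is obtained from $X'$ by an elementary biliaison of
height $h>0$ on $W$. Write $I=I_X$, $I'=I_{X'}$ and $J=I_W$. Since
$I/J\cong(I'/J)(-h)$, the ideals $I$ and $J$ agree in degrees $\leq h$.
In particular $W\subseteq\PP^9$, and we may assume that $N=9$.

If $J$ contains all the $q_{ij}$, then $W=\Sigma$, because $\Sigma$ is
integral and has the dimension of $W$. The divisor $X'$ on $\Sigma$
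would then have bidegree $(3-h,-h)$, which is not effective. So $J$
does not contain all the $q_{ij}$, and $h=1$.

Let $\varphi:I/J\to I'/J$ be the isomorphism, of degree $-1$. By
Lemma~\ref{deriv} there is a $\partial$ such that
$\varphi(f)\equiv\partial f$ modulo $I$. As $I$ contains no linear
forms, we have $\varphi(q)=\partial q$ for every $q\in I_2$. In
particular $\partial\neq 0$. After linear changes of $s,t$ and of the
$v_i$, we may assume that $\partial$ is either
$\partial/\partial x_0+\partial/\partial y_1$ or
$\partial/\partial x_0$. In the first case $I'$ contains the seven
independent linear forms $x_0+y_1,x_2,x_3,x_4,y_2,y_3,y_4$, although it
has height 5. Therefore $\partial=\partial/\partial x_0$. It follows
that
\begin{equation}\label{phi}
\varphi(q_{0i})=y_i\quad\mbox{for } i=1,\ldots,4,
\end{equation}
and that $J_2$ is spanned by the $q_{ij}$ with $i,j\geq 1$. Let $Q$ be
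the ideal generated by these six minors, and let $D=R/Q$. Then $J/Q$ is
an unmixed ideal of height one of $D$, and it vanishes in degrees
$\leq 2$.

We count the cubics in $J/Q$. The scheme $X'$ is ACM, and
$h_X=h_W+zh_{X'}$. So the coefficient of $z^3$ in $h_W$ is $0$ or $1$.
The Hilbert series of $D$ is $(1+3z)/(1-z)^7$, hence that of $J/Q$ is
$$\frac{(1+4z+4z^2+4z^3+\ldots)-h_W(z)}{(1-z)^6}.$$
Therefore
\begin{equation}\label{count}
\dim_K(J/Q)_3\in\{3,4\}.
\end{equation}

Let $T=K[s,t,v_1,\ldots,v_4,x_0,y_0]$. Give $s,t$ degree $0$ and weight
$1$, the $v_i$ degree $1$ and weight $-1$, and $x_0,y_0$ degree $1$ and
weight $0$. Then $D$ is the subring of $T$ of weight zero. Let $g$ be
the greatest common divisor in $T$ of the elements of $J/Q$. It is
homogeneous for both gradings. The map $\Spec T\to\Spec D$ is a
$\mathbb G_m$-bundle over the complement of a closed subset of
codimension 5. Hence the ideals $J/Q\subseteq gT\cap D$ agree in
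codimension one. Since $J/Q$ is unmixed, they are equal.

If $g$ has weight $-e\leq 0$, then $J/Q$ is generated by the products
of $g$ with the $e+1$ monomials of degree $e$ in $s,t$. If $g$ has
weight $e>0$, then $J/Q$ is generated by the products of $g$ with the
$\binom{e+3}{3}$ monomials of degree $e$ in $v_1,\ldots,v_4$. By
(\ref{count}) only two cases are possible:
\begin{enumerate}
\item[(a)] $g$ has degree $3$ and weight $-2$ or $-3$,
\item[(b)] $g$ has degree $2$ and weight $1$.
\end{enumerate}

Let $\pi:T\to K[s,t,v_0,\ldots,v_4]$ be the substitution
$x_0\mapsto sv_0$, $y_0\mapsto tv_0$. Its kernel is generated by
$\delta=x_0t-y_0s$, which has degree $1$ and weight $1$. Since
$J\subseteq I$, the irreducible cubic $F$ divides the product of
$\pi(g)$ with a monomial. Hence $F$ divides $\pi(g)$. In case (b) this
forces $\pi(g)=0$, because $\pi(g)$ has degree $2$ in
$v_0,\ldots,v_4$. In case (a) every monomial of $g$ has degree at least
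$2$ in $v_1,\ldots,v_4$, so $\pi(g)$ has degree at most $1$ in $v_0$.
But $F$ has degree at least $2$ in $v_0$, since otherwise $Y$ would be
singular at $(1:0:0:0:0)$. So $\pi(g)=0$ in this case too.

Write $g=\delta g'$. In case (a), $g'$ would have degree $2$ and weight
at most $-3$, and $T$ has no such nonzero element. In case (b), $g'$
has degree $1$ and weight $0$, so it is a nonzero linear form of $R$.
Then $g'q_{01}=gv_1$ in $D$, hence $g'q_{01}\in J$. Applying $\varphi$
and using (\ref{phi}), we get $g'y_1\in J\subseteq I$. This is a
contradiction, because $I$ is prime and contains no linear forms.
\end{proof}

\begin{rmk}
Every arithmetically Gorenstein scheme is glicci
\cite[Theorem~7.1]{CDH}, and a general one of dimension zero in $\PP^3$
is obtained from a point by ascending biliaisons \cite{HSS}. The
variety $X$ is obtained from a linear variety by ascending G-biliaisons
in $\PP^{18}$, by Theorem~\ref{main}. By Theorem~\ref{cubic}, the last
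step of any such sequence has height zero. We do not know the smallest
ambient space in which Theorem~\ref{main} holds. In particular, we do
not know whether $2r+3$ can be replaced by a number independent of $V$.
\end{rmk}

\end{document}
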